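\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cc}{{\rm c}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\embf}[1]{\textbf{\upshape #1}}

\begin{document}

\title{Regular $g$-measures are typically not even weakly Gibbsian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regular $g$-measure has positive and continuous conditional probabilities given the past.
Fern\'andez, Gallo and Maillard showed that its conditional probabilities given both past and
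future can be discontinuous at one configuration. We show that they can be discontinuous at
every configuration, and even that the measure can be bilaterally deterministic: every finite
block is then a function of its exterior. We also find the exact thresholds. A prescribed bound
$v_n$ on the variations forces the Gibbs property, or the almost Gibbs property, if and only if
$\sum v_n<\infty$. It forces the weak Gibbs property, or excludes bilateral determinism, if and
only if $\sum v_n^2<\infty$. Beyond each threshold the corresponding pathology is generic. It
also occurs for explicit chains with variable-length memory that are unique, Bernoulli and
left-right symmetric.
\end{abstract}

\section{Introduction}
\label{S1}

A stationary law on $\{-1,+1\}^{\Z}$ can be described by predicting each symbol from those on
its left, or by interpolating it from those on both sides. If the prediction is positive and
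continuous, the law is a \emph{regular $g$-measure} \cite{kea72}. If the interpolation is positive
and continuous, it is a \emph{Gibbs measure} \cite{geo88}. The two notions agree when memory
decays fast enough \cite{fermai04}, but in general neither implies the other. Fern\'andez, Gallo
and Maillard \cite{fgm11} found a renewal chain that is a regular $g$-measure and is not
Gibbsian. Bissacot, Endo, van Enter and Le Ny \cite{beel18} found Gibbs measures that are not
$g$-measures. Berghout, Fern\'andez and Verbitskiy \cite{bfv19} gave a necessary and sufficient
condition for a $g$-measure to be Gibbsian. The subject is surveyed in \cite{elp20}.

The example of \cite{fgm11} misses Gibbsianness by a single point of discontinuity, so it remains
\emph{almost Gibbsian} and \emph{weakly Gibbsian}. Does one-sided continuity always leave such a
trace? (The introduction of \cite{galpac13} states that regular $g$-measures are always almost
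Gibbsian, but \cite{fgm11} claims this only for its example.) How slowly must the memory decay
for a failure to occur? Are the failures exceptional?

We answer these questions. Let $(v_n)$ be any non-increasing positive sequence, and consider
the regular $g$-functions whose variations are $o(v_n)$.
\begin{itemize}
\item If $\sum v_n<\infty$, all their measures are Gibbsian. This case is known.
\item If $\sum v_n=\infty$ and $\sum v_n^2<\infty$, all their measures are weakly Gibbsian, but
generically \emph{every} configuration is a point of essential discontinuity.
\item If $\sum v_n^2=\infty$, the measure is generically \emph{bilaterally deterministic}. Its
two-sided conditional probabilities take only the values $0$ and $1$, and it is neither almost
nor weakly Gibbsian.
\end{itemize}
The last case includes the space of all regular $g$-functions with the uniform topology. For every
sequence in the last two cases we also construct an explicit example $\mu$ such that:
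\begin{itemize}
\item $\mu$ is the only measure consistent with its $g$-function, and it is isomorphic to a
Bernoulli shift;
\item its transition probabilities are as close to $1/2$ as desired;
\item it has variable-length memory, with finite contexts for all pasts but one;
\item it is left-right symmetric, hence a regular $g$-measure in both time directions.
\end{itemize}

Bilaterally deterministic processes of positive entropy go back to Gurevi\v{c} \cite{gur73} and
Ornstein and Weiss \cite{ornwei75}; see also \cite{bds96,entver10}. We know of no earlier one
shown to be a regular $g$-measure. Square summability of variations is the uniqueness condition
of Johansson and \"Oberg \cite{johobe03}. Gallesco, Gallo and Takahashi \cite{ggt18} proved that
it implies the weak Bernoulli property, and therefore a trivial two-sided tail. Our results show
that under any weaker bound on the variations the two-sided tail can be the whole
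$\sigma$-algebra. The genericity statements support, within the class of $g$-measures, the view
expressed in \cite[Section 4.5.6]{efs93} that Gibbsianness is the exception.

The mechanism is a statistical test. Flip finitely many symbols, and let $\delta_n$ be the
resulting change in the transition probability at a later time $n$. A typical future tells the
two versions apart with certainty exactly when $\sum\delta_n^2=\infty$. A suitably chosen future
accumulates unbounded evidence as soon as $\sum|\delta_n|=\infty$. The likelihood ratios involved
are those of \cite{bfv19}. The first dichotomy is that of Kabanov, Liptser and Shiryaev
\cite{kls77}, whose theory was applied to $g$-measures in \cite{johobe03,ggt18}. It remains to
make $\delta_n$ about as large as the variations allow, for all finite flips at once. As Bramson
and Kalikow did \cite{brakal93}, we superpose rules of rapidly growing range. In place of their
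majorities we use parities, which react fully to a single flip.

\section{Preliminaries}
\label{S2}

Let $E=\{-1,+1\}$ and $\Omega=E^{\Z}$, with coordinates $X_i$ and shift
$(\tau\omega)_i=\omega_{i+1}$. For $\Lambda\subset\Z$, the $\sigma$-algebra generated by
$(X_i)_{i\in\Lambda}$ is $\cF_\Lambda$, and $\cF_{<n}=\cF_{(-\infty,n)}$. We write
$\omega_i^j=\omega_i\cdots\omega_j$ and $\uo=\omega_{-\infty}^{-1}$. For a shift-invariant $\mu$
and a finite word $w$, $\mu(w)$ is the probability of the corresponding cylinder. It equals $1$
for the empty word. The reversal of $w$ is $w^*$, and $\mu$ is \emph{left-right symmetric} if
$\mu(w^*)=\mu(w)$ for all $w$. For finite $D\subset\Z$, $\omega^D$ is $\omega$ with the signs in
$D$ reversed. A subset of $\Omega$ is \emph{flip-stable} if it is invariant under all these maps.

\begin{definition}
A \embf{regular $g$-function} is a probability kernel $P(s\,|\,\uo)$, $s\in E$, that is continuous
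in $\uo$ and bounded below by a constant $c>0$. A \embf{regular $g$-measure} for $P$ is a
shift-invariant probability $\mu$ with $\mu(X_0=s\,|\,\cF_{<0})(\omega)=P(s\,|\,\uo)$ almost surely.
The set of these measures is $\cG(P)$. The \embf{variations} of $P$ are
\[
\var_n(P)=\sup\bigl\{|P(1\,|\,\uo)-P(1\,|\,\underline\sigma)|\colon
\omega_{-n}^{-1}=\sigma_{-n}^{-1}\bigr\},\qquad n\ge0 .
\]
\end{definition}

The set $\cG(P)$ is non-empty, and its elements charge every cylinder. It is a singleton if $P$
is \emph{Markovian}, that is, depends on finitely many coordinates. If regular $g$-functions
converge uniformly to $P$, every weak limit point of their $g$-measures lies in $\cG(P)$. We
shall use the following theorem of Johansson, \"Oberg and Pollicott \cite{jop12}; see
\cite[Theorem 4.7]{hul19} for a proof that corrects one estimate.

\begin{theorem}\label{th:jop}
If $P$ is regular and $\var_n(P)=o(n^{-1/2})$, then $\cG(P)$ has exactly one element, and it is
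isomorphic to a Bernoulli shift.
\end{theorem}

A \emph{rate} is a non-increasing sequence $v=(v_n)_{n\ge1}$ of positive numbers. Let $\cP_v$ be
the set of regular $g$-functions with $\var_n(P)=o(v_n)$, with the distance
\[
\|P-Q\|_v=\sup_{\uo}\bigl|P(1\,|\,\uo)-Q(1\,|\,\uo)\bigr|+\sup_{n\ge1}\frac{\var_n(P-Q)}{v_n}.
\]
The map $P\mapsto P(1\,|\,\cdot)$ identifies $\cP_v$ with an open subset of a Banach space, so
$\cP_v$ is a Baire space. A property is \emph{generic} if it holds on a dense $G_\delta$ set. For
$v\equiv1$ we obtain all regular $g$-functions, with the uniform topology. Markovian kernels are
dense in $\cP_v$. Indeed, the truncation
\[
P^{[N]}(s\,|\,\uo)=P\bigl(s\bigm|1_{-\infty}^{-N-1}\omega_{-N}^{-1}\bigr)
\]
satisfies $|P-P^{[N]}|\le\var_N(P)$ and $\var_n(P-P^{[N]})\le2\var_{\max(n,N)}(P)$.

\medskip
We turn to two-sided conditioning. For a probability $\mu$ and a finite $\Lambda\subset\Z$, put
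\[
\gamma_\Lambda(\sigma_\Lambda\,|\,\omega)=\mu(X_\Lambda=\sigma_\Lambda\,|\,\cF_{\Lambda^\cc})(\omega).
\]
An \emph{interaction} is a family of real functions $\phi_A$ of $\omega_A$, indexed by the finite
non-empty sets $A\subset\Z$.

\begin{definition}
The measure $\mu$ is \embf{Gibbsian} if the $\gamma_\Lambda$ have positive continuous versions.
It is \embf{almost Gibbsian} if they have versions that form a specification \cite{geo88} and are
continuous at $\mu$-almost every point. It is \embf{weakly Gibbsian} if there are an interaction
and a flip-stable set $\Omega'$ of full measure such that, for every finite $\Lambda$, the limit
along finite sets
\begin{equation}\label{eq:ham}
H_\Lambda(\omega)=\lim_{\Delta\uparrow\Z}\ \sum_{A\subset\Delta,\ A\cap\Lambda\neq\emptyset}\phi_A(\omega)
\end{equation}
exists and is finite on $\Omega'$, and $\gamma_\Lambda(\sigma_\Lambda\,|\,\omega)$ is proportional
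to $\exp\{-H_\Lambda(\sigma_\Lambda\omega_{\Lambda^\cc})\}$ for almost every $\omega$.
\end{definition}

Conventions for weak Gibbsianness vary; see \cite{mrv99,klr04}. One may require the interaction
to be \emph{absolutely convergent}, meaning that $\sum_{A\ni i}|\phi_A|<\infty$ on $\Omega'$ for
all $i$. One may also require it to be \emph{shift-invariant}, meaning that
$\phi_{A+1}=\phi_A\circ\tau$. We keep track of both requirements. Every variant forces the
$\gamma_\Lambda$ to be almost surely positive.

\begin{definition}
The measure $\mu$ is \embf{totally discontinuous} if, on every cylinder based outside the origin,
$\gamma_{\{0\}}(1\,|\,\cdot)$ has essential infimum $0$ and essential supremum $1$. It is
\embf{bilaterally deterministic} if, for every finite $\Lambda$, $X_\Lambda$ is almost surely a
function of $X_{\Lambda^\cc}$; equivalently, $\gamma_\Lambda(\omega_\Lambda\,|\,\omega)=1$ for almost
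every $\omega$.
\end{definition}

If $\mu$ is totally discontinuous, no version of $\gamma_{\{0\}}$ has a point of continuity, so
$\mu$ is not almost Gibbsian. A bilaterally deterministic measure that charges every cylinder is
totally discontinuous, and it is not weakly Gibbsian in any of the senses above.

\section{Main results}
\label{S3}

The first theorem locates the two thresholds. Part (a) is known \cite{fermai04,bfv19} and is
included for comparison.

\begin{theorem}\label{th:main}
Let $v$ be a rate.
\begin{itemize}
\item[\rm(a)] If $\sum v_n<\infty$, every regular $g$-measure with $\var_n(P)=O(v_n)$ is Gibbsian.
\item[\rm(b)] If $\sum v_n=\infty$, a generic $P\in\cP_v$ has a unique $g$-measure, and this
measure is totally discontinuous.
\item[\rm(c)] If $\sum v_n^2<\infty$, every regular $g$-measure with $\var_n(P)=O(v_n)$ is weakly
Gibbsian. It admits an absolutely convergent interaction, and it admits a shift-invariant one.
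If $\sum v_n/\sqrt n<\infty$, it admits an interaction with both properties.
\item[\rm(d)] If $\sum v_n^2=\infty$, a generic $P\in\cP_v$ has a unique $g$-measure, and this
measure is bilaterally deterministic.
\end{itemize}
\end{theorem}

For $v_n=n^{-\alpha}$ the thresholds are thus $\alpha=1$ and $\alpha=1/2$, under every convention.
We leave one refinement undecided: whether a single interaction can always have both properties
in (c) when $\sum v_n^2<\infty=\sum v_n/\sqrt n$.

The second theorem provides the explicit examples.

\begin{theorem}\label{th:example}
Let $p\in\{1,2\}$, let $v$ be a rate with $\sum v_n^p=\infty$, and let $\epsilon>0$. There is a
regular $g$-function $P$ such that:
\begin{itemize}
\item[\rm(i)] $|P-1/2|\le\epsilon$, and $\var_n(P)\le v_n$ for all $n\ge1$;
\item[\rm(ii)] $P$ is locally constant at every past other than $1_{-\infty}^{-1}$;
\item[\rm(iii)] $\cG(P)=\{\mu\}$, where $\mu$ is left-right symmetric and isomorphic to a
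Bernoulli shift;
\item[\rm(iv)] $\mu$ is totally discontinuous, and if $p=2$ it is bilaterally deterministic.
\end{itemize}
\end{theorem}

Both theorems use a criterion that applies to each individual measure. For finite $D\subset\Z$,
put
\[
\delta_n^D(\omega)=P\bigl(1\bigm|(\omega^D)_{-\infty}^{n-1}\bigr)-P\bigl(1\bigm|\omega_{-\infty}^{n-1}\bigr).
\]
This vanishes for $n\le\min D$, and
\begin{equation}\label{eq:deltavar}
|\delta_n^D|\le\var_{n-1-\max D}(P)\qquad\text{for }n>\max D .
\end{equation}

\begin{theorem}\label{th:criterion}
Let $P$ be regular and $\mu\in\cG(P)$.
\begin{itemize}
\item[\rm(a)] $\mu$ is bilaterally deterministic if and only if $\sum_n(\delta_n^D)^2=\infty$
almost surely for every finite $D\ne\emptyset$.
\item[\rm(b)] $\mu$ is weakly Gibbsian if and only if $\sum_n(\delta_n^{\{0\}})^2<\infty$ almost
surely. In that case the interaction can be chosen absolutely convergent.
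\end{itemize}
\end{theorem}

Since $\delta_{n+i}^{D+i}=\delta_n^D\circ\tau^i$, it is enough to check the condition in (a) when
$\max D=0$.

\subsection{Two-sided conditional probabilities}

We start with a formula for $\gamma_\Lambda$. Fix a regular $P\ge c$ and $\mu\in\cG(P)$, and define
\[
P_n(\omega)=P\bigl(\omega_n\bigm|\omega_{-\infty}^{n-1}\bigr),\qquad
R_N^D(\omega)=\prod_{n\le N}\frac{P_n(\omega^D)}{P_n(\omega)} .
\]
The factors with $n<\min D$ equal $1$, so $R_N^D$ is positive and continuous. Also
$R_N^\emptyset=1$ and
\begin{equation}\label{eq:cocycle}
R_N^{D\triangle D'}(\omega)=R_N^D(\omega)\,R_N^{D'}(\omega^D).
\end{equation}
We shall repeatedly use the following standard bounds. If $x,y$ are probability vectors on $E$
with entries at least $c$, and $d=|x(1)-y(1)|$, then
\begin{equation}\label{eq:kl}
\Bigl|\log\frac{y(s)}{x(s)}\Bigr|\le\frac dc,\qquad
2d^2\le\sum_s x(s)\log\frac{x(s)}{y(s)}\le\sum_s\frac{x(s)^2}{y(s)}-1\le\frac{d^2}{c^2}.
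\end{equation}

\begin{lemma}\label{lem:ratio}
Almost surely, $R_N^D$ converges to a finite limit $R^D$, which is positive if and only if
$\sum_n(\delta_n^D)^2<\infty$. For finite $\Lambda\supset D$, almost surely,
\begin{equation}\label{eq:gamma}
\gamma_\Lambda\bigl((\omega^D)_\Lambda\bigm|\omega\bigr)
=\frac{R^D(\omega)}{\sum_{D'\subset\Lambda}R^{D'}(\omega)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $D\neq\emptyset$. For $n>\max D$, put $Y_n(\omega)=\log[P_n(\omega^D)/P_n(\omega)]$ and
$K_n=-\mu(Y_n\,|\,\cF_{<n})$. By \eqref{eq:kl},
\[
|Y_n|\le c^{-1}|\delta_n^D|,\qquad 2(\delta_n^D)^2\le K_n\le c^{-2}(\delta_n^D)^2 .
\]
With sums over $\max D<n\le N$, the process $M_N=\sum(Y_n+K_n)$ is a square-integrable
martingale, its bracket satisfies $\langle M\rangle_N\le c^{-2}\sum(\delta_n^D)^2$, and
\[
\log R_N^D=\log R^D_{\max D}+M_N-\sum K_n .
\]
Almost surely, $M_N$ converges if $\langle M\rangle_\infty<\infty$, and
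$M_N=o(\langle M\rangle_N)$ otherwise \cite[Sections 12.13--12.14]{wil91}. Hence $\log R_N^D$ has a
finite limit when $\sum_n(\delta_n^D)^2<\infty$, and tends to $-\infty$ when this series diverges.

Now let $m=\min\Lambda$ and $N\ge\max\Lambda$. Given $\cF_{<m}$, the law of $X_m^N$ has weights
$\prod_{n=m}^NP_n$. So, with $\sigma=\omega^D$,
\begin{equation}\label{eq:finite}
\mu\bigl(X_\Lambda=\sigma_\Lambda\bigm|\cF_{(-\infty,N]\setminus\Lambda}\bigr)(\omega)
=\frac{R_N^D(\omega)}{\sum_{D'\subset\Lambda}R_N^{D'}(\omega)}
\end{equation}
almost surely. The denominator is at least $1$, and martingale convergence gives
\eqref{eq:gamma}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main}(a) and \ref{th:criterion}(a)]
If the variations are summable, \eqref{eq:deltavar} and \eqref{eq:kl} show that $\log R_N^D$
converges uniformly. Then \eqref{eq:gamma} provides positive continuous versions of the
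$\gamma_\Lambda$. For general $P$, \eqref{eq:gamma} shows that
$\gamma_\Lambda(\omega_\Lambda\,|\,\omega)=1$ if and only if $R^D(\omega)=0$ for all non-empty
$D\subset\Lambda$. The first part of the lemma turns this into the stated criterion.
\end{proof}

To detect discontinuities we need futures that are atypical for $\mu$. Call a probability $\nu$
on $\Omega$ \emph{admissible} if, for some $r$, we have $\nu(X_n=1\,|\,\cF_{<n})\ge c/2$ almost
surely whenever $|n|>r$. Shift invariance is not required.

\begin{lemma}\label{lem:disc}
If $\sum_n|\delta_n^{\{0\}}|=\infty$ almost surely under every admissible $\nu$, then $\mu$ is
totally discontinuous.
\end{lemma}

\begin{proof}
We drop the superscript $\{0\}$. Suppose the conclusion fails. Then there are $s\in E$,
$\theta>0$ and a cylinder $C$ based on some $[-r,r]\setminus\{0\}$ such that
$\gamma_{\{0\}}(s\,|\,\cdot)\ge\theta$ almost surely on $C$. Condition on
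$\cF_{(-\infty,N]\setminus\{0\}}$ and use \eqref{eq:finite}. This gives
\begin{equation}\label{eq:bounded}
R_N\le1/\theta\quad\text{on }C'=C\cap\{X_0=s\},\qquad N\ge r ,
\end{equation}
at first almost surely. Since $R_N$ is continuous and $\mu$ has full support, the bound holds
everywhere on $C'$.

Put $q=1-c/2$ and define $\nu$ as follows. The symbols left of $-r$ equal $1$, and those in
$[-r,r]$ are prescribed by $C'$. For $n>r$, given the past, $X_n$ equals
$s_n=\operatorname{sign}\delta_n$ with probability $q$, where $\operatorname{sign}0=1$. Then $\nu$
is admissible and $\nu(C')=1$. The function $F(u)=q\log u+(1-q)\log(1-u)$ satisfies
\[
F'(u)=\frac{q-u}{u(1-u)}\ge2c\qquad\text{for }u\in[c,1-c].
\]
Writing $x=P(s_n\,|\,\omega_{-\infty}^{n-1})$, we get for $n>r$
\[
\nu\bigl(\log R_n-\log R_{n-1}\bigm|\cF_{<n}\bigr)=F(x+|\delta_n|)-F(x)\ge2c\,|\delta_n| .
\]
The hypothesis now yields $\int\log R_N\,d\nu\to\infty$, contradicting \eqref{eq:bounded}.
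\end{proof}

\subsection{Construction of interactions}

The next proof is an almost sure form of Kozlov's telescoping construction \cite{koz74}. That
construction was adapted to almost Gibbsian measures in \cite{mrv99}. Here measurability takes
the place of continuity.

\begin{proof}[Proof of Theorem \ref{th:criterion}(b)]
By Lemma \ref{lem:ratio}, the series condition says that $\gamma_{\{0\}}(\pm1\,|\,\cdot)>0$ almost
surely. It is therefore necessary.

Assume that it holds. By shift invariance all single-site conditional probabilities are almost
surely positive. So single flips, and hence finite flips, preserve $\mu$-null sets. In particular,
every set of full measure contains a flip-stable set of full measure. Let $\Omega_0$ be the set
on which $R_N^D$ has a limit in $(0,\infty)$ for every finite $D$. By \eqref{eq:cocycle} it is
flip-stable and has full measure. On $\Omega_0$ define $U(\omega,\omega^D)=\log R^D(\omega)$. Then
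$U(\omega,\sigma)+U(\sigma,\xi)=U(\omega,\xi)$ for configurations that differ at finitely many
sites. In view of \eqref{eq:gamma}, it suffices to find an absolutely convergent interaction with
\begin{equation}\label{eq:target}
H_\Lambda(\omega)-H_\Lambda(\omega^D)=\log R^D(\omega)\quad\text{almost surely},\qquad D\subset\Lambda .
\end{equation}

Enumerate $\Z$ as $z_1,z_2,\dots$. Let $\omega^{(j)}$ be $\omega$ with the symbols at
$z_1,\dots,z_j$ replaced by $1$, and $\omega^{(0)}=\omega$. Put
$h_j(\omega)=U(\omega^{(j-1)},\omega^{(j)})$ on $\Omega_0$, and $h_j=0$ elsewhere. This is a finite
measurable function of $(\omega_{z_i})_{i\ge j}$. We can therefore choose integers
$j\le n(j,1)<n(j,2)<\cdots$ and functions $h_{j,r}$ of the symbols in
$A_{j,r}=\{z_j,\dots,z_{n(j,r)}\}$ such that
\[
\mu\bigl(|h_{j,r}-h_j|>2^{-r}\bigr)\le2^{-r},\qquad r\ge1 .
\]
The sets $A_{j,r}$ are distinct. Put $h_{j,0}=0$ and $\phi_{A_{j,r}}=h_{j,r}-h_{j,r-1}$, and let
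all other $\phi_A$ vanish. By the Borel--Cantelli lemma there is a flip-stable
$\Omega'\subset\Omega_0$ of full measure on which $\sum_r\phi_{A_{j,r}}$ converges absolutely to
$h_j$ for every $j$.

If $\Lambda\subset\{z_1,\dots,z_J\}$, only sets $A_{j,r}$ with $j\le J$ meet $\Lambda$. So the
interaction is absolutely convergent. For $\omega\in\Omega'$ and $D\subset\Lambda$ we have
$(\omega^D)^{(J)}=\omega^{(J)}$, and thus
\[
H_\Lambda(\omega)-H_\Lambda(\omega^D)=\sum_{j\le J}\bigl[h_j(\omega)-h_j(\omega^D)\bigr]
=U(\omega,\omega^{(J)})-U(\omega^D,\omega^{(J)})=U(\omega,\omega^D).
\]
This is \eqref{eq:target}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
By \eqref{eq:deltavar}, Theorem \ref{th:criterion}(b) gives an absolutely convergent interaction.
Its proof also shows that finite flips preserve null sets. So it suffices to check the convergence
of the next two interactions almost surely.

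\smallskip\noindent\emph{A shift-invariant interaction.}
Let $\phi_A=0$ unless $A$ is an interval, and put
\[
\phi_{\{i\}}=-\log\mu(\omega_i),\qquad
\phi_{[i,j]}=-\log\frac{\mu(\omega_i^j)\,\mu(\omega_{i+1}^{j-1})}{\mu(\omega_i^{j-1})\,\mu(\omega_{i+1}^j)}
\quad(i<j).
\]
Induction on $j-i$ gives $\sum_{A\subset[i,j]}\phi_A=-\log\mu(\omega_i^j)$. Take first
$\Lambda=[k,l]$, and let $[i,j]$ be the maximal interval of $\Delta$ containing $\Lambda$. The sum
in \eqref{eq:ham} then equals $-\log\rho_{i,j}$, where
\[
\rho_{i,j}=\frac{\mu(\omega_i^j)}{\mu(\omega_i^{k-1})\,\mu(\omega_{l+1}^j)}
\le\frac{\mu(\omega_{l+1}^j\,|\,\omega_i^l)}{\mu(\omega_{l+1}^j)} .
\]
Let $\pi$ be the product of the marginal of $\mu$ on $(-\infty,k)$, the counting measure on
$E^\Lambda$, and the marginal of $\mu$ on $(l,\infty)$. Then $\rho_{i,j}$ is the density of $\mu$
with respect to $\pi$ on $\cF_{[i,j]}$.

For $w\in E^{[l+1,j]}$, both $\mu(w\,|\,\omega_i^l)$ and $\mu(w)$ are averages of
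$Q_\xi(w)=\prod_{n=l+1}^jP_n(\xi w)$ over pasts $\xi\in E^{(-\infty,l]}$, with weights that do not
depend on $w$. The function $(x,y)\mapsto x^2/y$ is convex, so
\[
\int\rho_{i,j}^2\,d\pi=\int\rho_{i,j}\,d\mu
\le\sup_{\xi,\xi'}\sum_w\frac{Q_\xi(w)^2}{Q_{\xi'}(w)}
\le\prod_{n\ge0}\bigl(1+c^{-2}\var_n(P)^2\bigr)<\infty .
\]
The second inequality follows from \eqref{eq:kl} by summing over the symbols of $w$ from right to
left. Hence $\mu$ has a density $\rho\in L^2(\pi)$, and $\rho_{i,j}$ is its conditional expectation
given $\cF_{[i,j]}$.

By Cairoli's theorem \cite{cai70}, an $L^2$-bounded two-parameter martingale for a product
filtration on a product probability space converges almost surely. Thus $\rho_{i,j}\to\rho$ as
$i\to-\infty$ and $j\to\infty$, $\pi$-almost everywhere. Since $0<\rho<\infty$ holds $\mu$-almost
surely, the limit \eqref{eq:ham} exists and is finite. The same follows for every finite $\Lambda$,
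because replacing $\Lambda$ by its convex hull adds only finitely many terms. Finally, for
$D\subset\Lambda$, martingale convergence gives, almost surely,
\[
e^{H_\Lambda(\omega)-H_\Lambda(\omega^D)}
=\lim_{n\to\infty}\frac{\mu\bigl((\omega^D)_{-n}^n\bigr)}{\mu(\omega_{-n}^n)}
=\frac{\gamma_\Lambda((\omega^D)_\Lambda\,|\,\omega)}{\gamma_\Lambda(\omega_\Lambda\,|\,\omega)} .
\]

\smallskip\noindent\emph{An interaction with both properties.}
Suppose that $\sum v_n/\sqrt n<\infty$, and put $t_k=\var_{2^k}(P)$. Cauchy condensation gives
$\sum_k2^{k/2}t_k<\infty$. Let
\[
G_k(\omega)=\log P^{[2^k]}(\omega_0\,|\,\uo)-\log P(\omega_0\,|\,\uo),\qquad k\ge0 .
\]
By \eqref{eq:kl}, $|G_k|\le t_k/c$ and $|\mu(G_k\,|\,\cF_{<0})|\le t_k^2/c^2$. Martingale
differences are orthogonal, so for every finite interval $I$,
\begin{equation}\label{eq:L2}
\Bigl\|\sum_{j\in I}G_k\circ\tau^j\Bigr\|_{L^2(\mu)}\le c^{-1}t_k|I|^{1/2}+c^{-2}t_k^2|I| .
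\end{equation}
At level $0$ put $\phi_{\{n-1,n\}}=-\log P^{[1]}(\omega_n\,|\,\omega_{n-1})$. At level $k\ge1$ put
\[
\phi_{[n-2^k,\,n+2^k-1]}=-2^{-k}\sum_{j=n}^{n+2^k-1}(G_k-G_{k-1})\circ\tau^j,\qquad n\in\Z .
\]
Let all other terms vanish. This is a shift-invariant interaction, since $G_k-G_{k-1}$ depends
only on $\omega_{-2^k}^0$. Each site lies in $2^{k+1}$ intervals of level $k$, so \eqref{eq:L2}
gives $\sum_{A\ni0}\|\phi_A\|_{L^2(\mu)}<\infty$. The interaction is therefore absolutely
convergent.

Let $\emptyset\ne D\subset\Lambda$, $N=\max D+2^K$ and $W_K=\sum_{j=\min D}^NG_K\circ\tau^j$. The
contribution of the levels $0,\dots,K$ to $H_\Lambda(\omega)-H_\Lambda(\omega^D)$ telescopes to
\[
\sum_{j=\min D}^N\log\frac{P_j^{[2^K]}(\omega^D)}{P_j^{[2^K]}(\omega)}
=\log R_N^D(\omega)+W_K(\omega^D)-W_K(\omega).
\]
By \eqref{eq:L2}, $W_K(\omega)\to0$ in probability. So does $W_K(\omega^D)$, because the image of
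$\mu$ under the flip is equivalent to $\mu$. This proves \eqref{eq:target}.
\end{proof}

\subsection{Parity checks and generic kernels}

We first extract from the rate a lacunary sequence of scales that still carries the divergence.

\begin{lemma}\label{lem:scales}
Let $p\in\{1,2\}$ and let $v$ be a rate with $\sum v_n^p=\infty$. There are numbers
$a_k\in(0,1]$, even integers $L_k$ and positive integers $m_k\to\infty$, indexed by $k\ge1$, such
that
\begin{gather}
a_{k+1}\le a_k/4,\qquad L_{k+1}\ge4L_k,\qquad L_k\ge24m_k,\label{eq:s1}\\
T_n:=\sum_{k\colon L_k>n}a_k\le2v_n,\qquad T_n=o\bigl(\min\{v_n,n^{-1/p}\}\bigr),\label{eq:s2}\\
\sum_k a_k^p\,\frac{L_k}{m_k}\,25^{-m_k}=\infty .\label{eq:s3}
\end{gather}
\end{lemma}

\begin{proof}
By condensation, $\sum_j2^jv_{2^j}^p=\infty$. Hence $\sum_j\min\{2^jv_{2^j}^p,1\}=\infty$, and
condensation again gives $\sum_n\min\{v_n^p,1/n\}=\infty$. Choose $\theta_n\in(0,1]$ decreasing to
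$0$ so slowly that $u_n=\theta_n\min\{v_n,n^{-1/p}\}$ still satisfies $\sum u_n^p=\infty$.

For $i\ge0$, let $\ell_i$ be the largest even $n$ with $u_n\ge4^{-i}$, or $0$ if there is none.
Then $\ell_i\uparrow\infty$, and at most $\ell_i+1$ indices $n$ satisfy $u_n\ge4^{-i}$. Therefore
$\sum_nu_n^p\le\sum_i4^{-(i-1)p}(\ell_i+1)$, and so $\sum_i4^{-ip}\ell_i=\infty$.

Let $i_1$ be the first index with $\ell_i\ge24$, and $i_{k+1}$ the first with
$\ell_i\ge4\ell_{i_k}$. Put $a_k=4^{-i_k}$ and $L_k=\ell_{i_k}$. Since
\[
\sum_{i_k\le i<i_{k+1}}4^{-ip}\ell_i\le\frac{16}3\,a_k^pL_k ,
\]
we have $\sum_ka_k^pL_k=\infty$. Moreover $a_k\le u_{L_k}$, so $T_n\le\frac43u_n$, which gives
\eqref{eq:s2}.

Finally, start from $m_1=1$. Keep the value of $m_k$ fixed until the terms of \eqref{eq:s3} with
that value add up to at least $1$, then raise it by one, and repeat. This gives \eqref{eq:s3} and
$m_k\to\infty$. It also gives $m_k\le k$, whence $L_k\ge24\cdot4^{k-1}\ge24m_k$.
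\end{proof}

With these scales, define
\[
S_k=\{0<j<L_k\colon j\equiv L_k/2 \bmod m_k\},\qquad
N_k=S_k\cap[L_k/3,\,2L_k/3],\qquad
\chi_k(\uo)=\prod_{j\in S_k}\omega_{-j}.
\]
The set $S_k$ is invariant under $j\mapsto L_k-j$. The sets $N_k$ are disjoint, and
\begin{equation}\label{eq:Nk}
|N_k|\ge\lfloor L_k/(3m_k)\rfloor\ge L_k/(4m_k).
\end{equation}
Let $D$ be finite with $\max D=0$, and let $k$ be so large that $D\subset(-m_k,0]$. For
$n\in N_k$, the set $n-S_k$ contains $0$ and lies in $m_k\Z$. It therefore meets $D$ in exactly
one site, and
\begin{equation}\label{eq:flip}
\chi_k\bigl((\omega^D)_{-\infty}^{n-1}\bigr)=-\chi_k\bigl(\omega_{-\infty}^{n-1}\bigr).
\end{equation}
Also $n\ge L_k/3>L_{k-1}$, where $L_0=0$. So the flip does not affect any function of the last
$L_{k-1}$ symbols before time $n$.

\begin{proof}[Proof of Theorem \ref{th:main}(b) and (d)]
Take $p=1$ for (b) and $p=2$ for (d). For a finite $D$ with $\max D=0$ and an integer $M$, let
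\[
\mathcal U_{D,M}=\Bigl\{P\in\cP_v\colon\ \min_\omega\sum_{n=1}^N|\delta_n^D(\omega)|^p>M
\text{ for some }N\Bigr\}.
\]
This set is open. To see that it is dense, take a Markovian $Q\in\cP_v$ and put
\[
P(s\,|\,\uo)=Q(s\,|\,\uo)+\eta\,s\sum_ka_k\chi_k(\uo).
\]
We have $\var_n(P-Q)\le2\eta T_n$. By \eqref{eq:s2}, $P\in\cP_v$ for small $\eta>0$, and
$\|P-Q\|_v\le6\eta$. For large $k$ and $n\in N_k$, neither $Q$ nor the terms of index below $k$
contribute to $\delta_n^D$. By \eqref{eq:flip} and \eqref{eq:s1},
\[
|\delta_n^D(\omega)|\ge2\eta\Bigl(a_k-\sum_{j>k}a_j\Bigr)\ge\eta a_k\qquad\text{for all }\omega .
\]
Now \eqref{eq:Nk} and \eqref{eq:s3} show that $P\in\mathcal U_{D,M}$. Since Markovian kernels are
dense, so is $\mathcal U_{D,M}$.

Generic uniqueness follows from a standard argument. For a cylinder $B$ and an integer $j\ge1$,
let $\mathcal V_{B,j}$ be the set of $P\in\cP_v$ such that $|\mu(B)-\mu'(B)|<1/j$ for all
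$\mu,\mu'\in\cG(P)$. Its complement is closed, by weak compactness. It is dense because it
contains the Markovian kernels.

The intersection of all the sets $\mathcal U_{D,M}$ and $\mathcal V_{B,j}$ is a dense $G_\delta$.
Each of its elements has a unique $g$-measure and satisfies $\sum_n|\delta_n^D(\omega)|^p=\infty$
for every $\omega$ and every finite $D\neq\emptyset$. Apply Lemma \ref{lem:disc} if $p=1$, and
Theorem \ref{th:criterion}(a) if $p=2$.
\end{proof}

\subsection{The symmetric examples}

\begin{proof}[Proof of Theorem \ref{th:example}]
Adding parities directly to a kernel need not preserve left-right symmetry. We insert each parity
instead as a conditional covariance of the two end symbols of a word, given the symbols between
them. The resulting recursion is a binary analogue of the Levinson--Durbin recursion for partial
autocorrelations.

\smallskip\noindent\emph{Construction.}
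Take the scales of Lemma \ref{lem:scales} and put $\eta=\min\{\epsilon,1/10\}$. For a word
$w=w_1\cdots w_{L_k-1}$, define
\[
\kappa_k(w)=
\begin{cases}
\eta a_k\prod_{j\in S_k}w_j&\text{if the first $m_k$ and the last $m_k$ symbols of $w$ equal $1$,}\\
0&\text{otherwise.}
\end{cases}
\]
By the symmetry of $S_k$, we have $\kappa_k(w^*)=\kappa_k(w)$, and for $w=\omega_{-L_k+1}^{-1}$ the
product equals $\chi_k(\uo)$.

Start from $P^{(0)}\equiv1/2$. Define Markovian kernels $P^{(k)}$ of order $L_k$ by
\begin{equation}\label{eq:rec}
P^{(k)}(t\,|\,sw)=P^{(k-1)}(t\,|\,w)+\frac{s\,t\,\kappa_k(w)}{4\,P^{(k-1)}(s\,|\,w^*)},
\qquad s,t\in E,\quad w\in E^{L_k-1}.
\end{equation}
This makes sense because $L_k-1\ge L_{k-1}$. We call the last term the $k$th correction; it sums
to zero over $t$. If $P^{(k-1)}$ takes values in $[2/5,3/5]$, then
\begin{equation}\label{eq:size}
\tfrac5{12}|\kappa_k(w)|\le\bigl|P^{(k)}(t\,|\,sw)-P^{(k-1)}(t\,|\,w)\bigr|\le\tfrac58|\kappa_k(w)| .
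\end{equation}
Since $\frac58\eta\sum_ka_k\le\frac56\eta$, induction shows that $|P^{(k)}-1/2|\le\eta$ and that
\eqref{eq:size} holds for all $k$. Hence $P^{(k)}$ converges uniformly to a regular $g$-function
$P$, for which we can take $c=2/5$. It satisfies
\[
|P-1/2|\le\eta,\qquad\var_n(P)\le\tfrac54\eta T_n .
\]
Together with \eqref{eq:s2}, this proves (i) and gives $\var_n(P)=o(n^{-1/2})$. By Theorem
\ref{th:jop}, $\cG(P)=\{\mu\}$ with $\mu$ Bernoulli. On the set $\{\omega_{-j}=-1\}$, all
corrections with $m_k\ge j$ vanish. Only finitely many remain, which proves (ii).

\smallskip\noindent\emph{Symmetry.}
Let $\mu_k$ be the stationary chain with kernel $P^{(k)}$. The measure $\mu_0$ is symmetric.
Suppose that $\mu_{k-1}$ is. Then $\mu_{k-1}(sw)=\mu_{k-1}(w)P^{(k-1)}(s\,|\,w^*)$, and
\eqref{eq:rec} becomes
\begin{equation}\label{eq:sym}
\mu_{k-1}(sw)\,P^{(k)}(t\,|\,sw)=\mu_{k-1}(swt)+\tfrac14\,s\,t\,\kappa_k(w)\,\mu_{k-1}(w).
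\end{equation}
The sum over $s$ equals $\mu_{k-1}(wt)$. So the law of the words of length $L_k$ under $\mu_{k-1}$
is stationary for $P^{(k)}$. Consequently $\mu_k$ and $\mu_{k-1}$ agree on words of length at most
$L_k$, and $\mu_k(swt)$ equals the right side of \eqref{eq:sym}, which is invariant under reversal.

For a longer word, the $\mu_k$-probability is the product of the probabilities of its subwords of
length $L_k+1$, divided by the product of the probabilities of the overlaps of consecutive such
subwords. This is again invariant under reversal, so $\mu_k$ is symmetric. Since $\mu_k\to\mu$
weakly, (iii) follows.

\smallskip\noindent\emph{Detection of flips.}
Fix a finite $D$ with $\max D=0$, and consider only $k$ with $D\subset(-m_k,0]$. For $n\in N_k$,
let $B_{k,n}$ be the event that all symbols in
\[
J_{k,n}=[n-L_k+1,\,n-L_k+m_k]\cup[n-m_k,\,n-1]
\]
equal $1$. By \eqref{eq:s1}, $J_{k,n}\subset\{i\colon L_k/4<|i|<L_k\}$. Distinct elements of $N_k$
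differ by at least $m_k$. So the sets $J_{k,n}$ are pairwise disjoint, and they avoid $D$.

Let $\omega\in B_{k,n}$, and compare the transition probabilities at time $n$ for $\omega$ and
$\omega^D$. The kernel $P^{(k-1)}$ gives the same value for both. The symbol $s=\omega_{n-L_k}$ is
unchanged. By \eqref{eq:flip}, $\kappa_k(w)=\pm\eta a_k$ changes sign, and so does the $k$th
correction. Using \eqref{eq:size} for this correction and for all later ones, we obtain
\begin{equation}\label{eq:lower}
|\delta_n^D|\ge\frac56\,\eta a_k-\frac54\,\eta\sum_{j>k}a_j\ge\frac5{12}\,\eta a_k
\qquad\text{on }B_{k,n}.
\end{equation}

Consider the series
\[
\Sigma=\sum_k\sum_{n\in N_k}a_k^p\,\mathbf 1_{B_{k,n}} .
\]
Under the product measure that gives the symbol $1$ probability $1/5$, its terms are independent
and lie in $[0,1]$, and $B_{k,n}$ has probability $25^{-m_k}$. By \eqref{eq:Nk} and \eqref{eq:s3}
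the expectations have infinite sum. Hence $\Sigma=\infty$ almost surely.

An admissible $\nu$ stochastically dominates this product measure outside a finite interval. To
see this, couple the symbols of any finite set of sites from left to right, and pass to a weak
limit. The event $\{\Sigma=\infty\}$ is increasing and flip-stable, so it has $\nu$-probability
one. By \eqref{eq:lower},
\[
\sum_n|\delta_n^D|^p=\infty\quad\text{almost surely under every admissible }\nu .
\]
Since $|\delta_n^D|\le1$, Lemma \ref{lem:disc} applies for both values of $p$. If $p=2$, we take
$\nu=\mu$, which is admissible, and apply Theorem \ref{th:criterion}(a). This proves (iv).
\end{proof}

\begin{remark}
The measure $\mu$ agrees with $\mu_k$ on words of length at most $L_{k+1}$. Its cylinder
probabilities are thus given by finite formulas, and any finite window can be sampled exactly.
The visible renewals of the example in \cite{fgm11}, on the other hand, cannot be retained. If
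some finite word made past and future conditionally independent, $\gamma_{\{0\}}$ would be
constant on a cylinder containing that word on both sides of the origin.
\end{remark}

\end{document}
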